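\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\title{Maximal Lotteries Exist in Generic Spatial Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BB26} showed that two consistency axioms single out maximal lotteries when finitely many voters choose among finitely many alternatives. If the alternatives are the points of a multidimensional policy space, the underlying zero-sum game is discontinuous, and even the existence of a solution is in doubt. This is the long-standing problem of whether Downsian competition for a finite electorate has a mixed equilibrium. We prove that it does for generic smooth and strictly concave utility functions, in every dimension $d\ge2$ and for every number of voters $n\ge5$, provided that the candidates maximize a strictly increasing function of their margin. It does not matter how indifferent voters behave. The result covers candidates who maximize their vote share, and candidates who maximize their probability of winning when ballots are miscounted with arbitrarily small positive probability. Without miscounting, we show that the latter game has a value.
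\end{abstract}

\section{Introduction}

\citet{BBS16} characterized maximal lotteries by population-consistency and composition-consistency, and \citet{BB26} carried this characterization over to finite electorates. Both papers consider finite agendas, where maximal lotteries exist by the minimax theorem. Many collective decisions, such as the choice of tax rates or spending levels, are instead modeled as the choice of a point in $\R^d$. With enough voters and $d\ge 2$, there is typically no Condorcet winner \citep{Plott67,Scho83,Saari97}, so this is a setting in which randomization is needed. Maximal lotteries are then the mixed equilibrium strategies of two candidates who compete by announcing policies \citep{Downs57,LLL93}.

Because votes change discontinuously with policies, the minimax theorem does not apply to this game, and discontinuous zero-sum games may even fail to have a value \citep{SiWo57}. Equilibria are known to exist for a continuum of voters \citep{Kram78} and for three voters \citep{Dugg07}. For larger finite electorates, the existence results we are aware of let the equilibrium determine how indifferent voters vote \citep{DuJa05} or rely on special assumptions about preferences and tie-breaking \citep{BGW14}. \citet{Dugg07} exhibits an obstacle to a general result with nine voters.

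This paper shows that existence is the rule. For a residual set of smooth and strictly concave utility profiles, every strictly monotone member of the family of maximal lottery schemes of \citet{Fish84} has a solution, whatever indifferent voters do. The majoritarian scheme of \citet{Krew65}, which corresponds to candidates who only care about winning, has $\epsilon$-solutions for all $\epsilon>0$. Moreover, the lotteries that the consistency axioms prescribe on increasingly fine finite agendas accumulate only at maximal lotteries of the whole policy space. The proof bounds the number of indifferences that a generic electorate can have on any finite set of policies and turns this bound into a system of profitable deviations.

\section{Preliminaries}\label{sec:prelims}

Let $N=\{1,\dots,n\}$ be the set of voters and $\R^d$ the set of \emph{policies}, where $n\ge5$ and $d\ge2$. A \emph{profile} $u=(u_1,\dots,u_n)$ consists of $C^\infty$ functions $u_i\colon\R^d\to\R$, each of which has a negative definite Hessian everywhere and attains its maximum. The maximizer of $u_i$ is the \emph{ideal point} of voter $i$. We write $g_i(x)=\nabla u_i(x)$. The set $\mathcal U$ of profiles is open in $C^\infty(\R^d,\R^n)$ with the Whitney $C^\infty$ topology. A subset of $\mathcal U$ is \emph{residual} if it contains a countable intersection of open dense sets; residual sets are dense. The \emph{Pareto set} of a profile is the set of its Pareto optimal policies.

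For $x,y\in\R^d$, the \emph{majority margin} and the set of indifferent voters are
\[
M(x,y)=\sum_{i\in N}\sgn\bigl(u_i(x)-u_i(y)\bigr)
\qquad\text{and}\qquad
T(x,y)=\{i\in N\colon u_i(x)=u_i(y)\}.
\]
An \emph{objective} is an odd and non-decreasing function $\varphi\colon\{-n,-n+2,\dots,n\}\to\R$. If all indifferent voters vote for $x$, or all of them vote for $y$, a candidate who proposes $x$ against $y$ receives
\[
\pi^+(x,y)=\varphi\bigl(M(x,y)+|T(x,y)|\bigr)
\qquad\text{or}\qquad
\pi^-(x,y)=\varphi\bigl(M(x,y)-|T(x,y)|\bigr),
\]
respectively. Note that $\pi^+(x,y)=-\pi^-(y,x)$. A \emph{payoff function} for $\varphi$ is any Borel function $\pi$ with
\[
\pi(x,y)=-\pi(y,x)\quad\text{and}\quad \pi^-(x,y)\le\pi(x,y)\le\pi^+(x,y)\qquad\text{for all }x,y\in\R^d.
\]
This includes the usual conventions that indifferent voters abstain or toss fair coins.

A \emph{lottery} is a Borel probability measure $p$ on $\R^d$, and convergence of lotteries is weak convergence. We write $\pi(y,p)=\int\pi(y,x)\,p(dx)$, and likewise for other functions of two policies. A lottery $p$ is \emph{maximal} for $\pi$ if
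\[
\pi(y,p)\le0\quad\text{for all }y\in\R^d.\tag{maximality}
\]
By skew-symmetry, $(p,q)$ is a Nash equilibrium of the zero-sum game $\pi$ if and only if $p$ and $q$ are both maximal. Three objectives are of particular interest.

\begin{description}[font=\normalfont\itshape]
\item[Vote share:] $\varphi(k)=k$. The payoff function $\pi=M$ yields the maximal lotteries characterized by \citet{BB26}.
\item[Winning:] $\varphi(k)=\sgn(k)$. This is the scheme of \citet{Krew65}; see \citet{BBS22} for a comparison of different objectives on finite agendas.
\item[Winning with errors:] Each ballot is independently recorded for the wrong candidate with probability $\eta\in(0,1/2)$, and $\varphi(k)$ is the probability of winning minus the probability of losing when the intended margin is $k$. This objective is strictly increasing because every ballot affects the result with positive probability.
\end{description}

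A policy $y$ is a \emph{majority point} if every $x\neq y$ is weakly preferred to $y$ by at most $n/2$ voters. In this case $\pi^+(x,y)\le0$ for all $x\neq y$, so the degenerate lottery on $y$ is maximal for every payoff function. Majority points are Pareto optimal.

A sequence $(A_k)$ of finite sets of policies is \emph{approximating} if there is a compact set $K$ that contains all $A_k$, contains the Pareto set in its interior, and satisfies $\operatorname{dist}(y,A_k)\to0$ for all $y\in K$. A lottery on $A_k$ is \emph{maximal on $A_k$} if it satisfies the maximality condition for all $y\in A_k$. Such lotteries exist by the minimax theorem.

It remains to specify the generic profiles. The number of ties in a finite set $Y\subseteq\R^d$ is
\[
\tau(Y)=\sum_{i\in N}\bigl(|Y|-|u_i(Y)|\bigr).
\]
The \emph{capacity} $c(y)$ of a policy $y$ is $0$ if $y$ is an ideal point or if $g_1(y),\dots,g_n(y)$ lie on at most $n-2$ lines through the origin. Otherwise, $c(y)$ is the largest $k\le d$ such that the gradients at $y$ of any $k$ or fewer voters are linearly independent. Most policies have capacity $d$. Intuitively, $c(y)$ bounds the dimension of the set of policies at which the gradients are as degenerate as at $y$. A profile is \emph{regular} if it satisfies the following three conditions.
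\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item At each voter's ideal point, the gradients of the other voters are non-zero and pairwise non-parallel.
\item At every other policy, the $n$ gradients span at least $n-2$ distinct lines.
\item For every finite $Y\subseteq\R^d$, we have $\tau(Y)\le\sum_{y\in Y}c(y)$.
\end{enumerate}
Condition (R3) says that no finite set of policies satisfies more indifference equations than it has degrees of freedom. None of the conditions refers to an objective or a payoff function.

\section{Results}\label{sec:results}

All proofs are given in the Appendix. The first statement is an application of transversality.

\begin{theorem}\label{thm:generic}
The set of regular profiles is residual in $\mathcal U$.
\end{theorem}

Our main theorem shows that regularity suffices for existence.

\begin{theorem}\label{thm:main}
For every regular profile and every strictly increasing objective $\varphi$, some lottery on the Pareto set is maximal for all payoff functions for $\varphi$. If there is no majority point, the following statements also hold.
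\begin{enumerate}[label=(\roman*)]
\item All payoff functions for $\varphi$ have the same maximal lotteries, and these assign probability $0$ to every indifference surface of every voter.
\item If $(A_k)$ is approximating and $p_k$ is maximal on $A_k$, then every accumulation point of $(p_k)$ is maximal, and $\sup_{y\in\R^d}\pi^+(y,p_k)\to0$.
\end{enumerate}
\end{theorem}

Since the lottery is supported on the Pareto set, it also yields an equilibrium when the candidates are confined to any policy space that contains this set. In particular, Theorem~\ref{thm:main} gives equilibria for candidates who only care about winning, for every error probability $\eta\in(0,1/2)$. In the absence of errors, we obtain approximate equilibria.

\begin{theorem}\label{thm:value}
For every regular profile, every objective $\varphi$, and every $\epsilon>0$, there is a finitely supported lottery $p$ on the Pareto set such that $\pi(y,p)\le\epsilon$ for all $y\in\R^d$ and all payoff functions $\pi$ for $\varphi$. In particular, the game between candidates who maximize their probability of winning has a value.
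\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. A limit $p$ of maximal lotteries on finite agendas cannot be beaten by any policy whose indifference surfaces have probability $0$. The difficulty is that $p$ might have atoms that hold each other in place: moving slightly away from an atom may gain votes against that atom but lose voters who were indifferent to other atoms. If $\varphi$ is linear, this can be resolved by averaging over two opposite directions. For other objectives, it matters which indifferent voters are gained \emph{together}, so the directions chosen at different atoms have to be coordinated. We use (R3) to charge every tie to one of the atoms involved, with at most $c(y)$ ties charged to $y$. Each atom then moves in one of two almost opposite directions, which can be chosen to win all but one of its charged ties either way. With a suitable choice of the remaining ties, these deviations are strictly profitable in the aggregate. Hence, $p$ has no atoms.

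We now return to the axiomatic characterization. \citet{BB26} define a \emph{probabilistic social choice function (pSCF)} as a map from anonymous profiles of linear orders on finite agendas to non-empty convex sets of lotteries that satisfies their homogeneity, faithfulness, continuity, and resolvability conditions. Population-consistency demands that a lottery chosen by two electorates is chosen by their union. Composition-consistency demands that a set of alternatives that are adjacent in all rankings can be treated as a single alternative, whose probability is then divided by applying the pSCF to that set. Their Theorem~2 states that, for an infinite universe of alternatives, the only pSCF with both properties returns the set of all maximal lotteries for $M$. We take $\R^d$ as the universe. For this objective, (R1) is the only regularity condition we need.

\begin{theorem}\label{thm:consistent}
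Let $f$ be a pSCF that satisfies population-consistency and composition-consistency, and consider a profile that satisfies (R1). Let $(A_k)$ be an approximating sequence with $\tau(A_k)=0$, and let $p_k$ be a lottery that $f$ returns for the voters' rankings of $A_k$. Then $(p_k)$ has an accumulation point, and every accumulation point is maximal for $M$ on all of $\R^d$.
\end{theorem}

Such sequences of agendas always exist. For Euclidean preferences, (R1) holds if and only if the ideal points are distinct and no three of them are collinear.

Our results have two limitations. First, for $\varphi=\sgn$ we do not prove that the value is attained; the argument that rules out atoms uses that every additional vote raises the payoff. Second, we do not treat constraints on the policy space that cut into the Pareto set, because the deviations we construct have to be feasible.

\section{Related Existence Results}

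The theorems of \citet{Kram78} and \citet{Dugg07} concern the two extremes of a continuum of voters and of three voters. \citet{Dugg07} derives both from an existence theorem for discontinuous zero-sum games and shows that its key condition can fail with nine voters. Theorems~\ref{thm:main} and~\ref{thm:value} address the finite electorates in between, at the price of a genericity assumption. \citet{BDL02} bound the supports of equilibrium strategies in the spatial model, provided that these exist.

\citet{DuJa05} prove existence for general preferences by treating the voters as players. As with the endogenous sharing rules of \citet{SiZa90}, the behavior of indifferent voters is then part of the solution. In Theorem~\ref{thm:main}, this behavior is given in advance and turns out to be irrelevant. \citet{BGW14} obtain equilibria for particular tie-breaking rules, and a value that does not depend on the rule, under assumptions that include a diversity condition on preferences. We impose no such condition, and the number of voters may be arbitrarily large relative to the dimension.

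Several ingredients of our proof are familiar. Passing to limits of finite games and comparing a point of discontinuity with an average of one-sided limits goes back to \citet{DaMa86}; see \citet{Reny99} for a general theory based on securing payoffs by nearby strategies. Genericity arguments for smooth preferences were used by \citet{Scho83} and \citet{Saari97} to show that pure equilibria typically do not exist. Here they show that mixed equilibria typically do. The charging of ties in Lemma~\ref{lem:charging} is a hypergraph version of the orientation theorem of \citet{Haki65}.

\appendix
\section*{APPENDIX}

\section{Preliminaries}\label{app:prelims}

Fix a profile, an objective $\varphi$, and a payoff function $\pi$. Strict concavity implies that
\begin{equation}\label{eq:concave}
g_i(y)\cdot(x-y)>0\qquad\text{whenever }x\neq y\text{ and }u_i(x)\ge u_i(y).
\end{equation}
It also implies that a line meets each level set of $u_i$ in at most two points, so level sets have Lebesgue measure $0$. Upper contour sets are compact because $u_i$ is concave and has a unique maximizer. Every policy outside $\bigcup_i\{u_i\ge u_i(0)\}$ is Pareto dominated by $0$, so the Pareto set is bounded. If $y$ is not Pareto optimal, all voters strictly prefer some Pareto optimal policy to $y$: take the midpoint of $y$ and a policy that dominates it, and maximize $\sum_iu_i$ over the policies that all voters weakly prefer to this midpoint. We will use that
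\begin{equation}\label{eq:dominate}
\pi^+(y,x)\le\pi^-(y',x)\text{ for all }x\qquad\text{whenever all voters strictly prefer }y'\text{ to }y.
\end{equation}

For a lottery $p$ and a policy $y$, let
\[
m_i(y)=p\{x\colon u_i(x)=u_i(y)\}\qquad\text{and}\qquad J(y)=\{i\in N\colon m_i(y)>0\}.
\]
We call $y$ \emph{untied} if $J(y)=\emptyset$. Only countably many level sets have positive probability. Hence, Lebesgue-almost all policies are untied, and so are all but countably many points of every line. We call $p$ \emph{almost maximal} if $\pi(y,p)\le0$ for all untied $y$. This notion depends only on $\varphi$, since $\pi^-(y,p)=\pi^+(y,p)$ for untied $y$.

\begin{lemma}\label{lem:limit}
Let $(A_k)$ be approximating and $p_k$ maximal on $A_k$. Then every subsequence of $(p_k)$ has an accumulation point, and every accumulation point is almost maximal.
\end{lemma}
\begin{proof}
Accumulation points exist because all $p_k$ are supported on the compact set $K$. Assume that $p_k\to p$ along a subsequence, and let $y$ be untied for $p$. If $y\in K$, choose $y_k\in A_k$ with $y_k\to y$. The bounded function $\pi$ is constant near every pair $(y,x)$ with $T(y,x)=\emptyset$, and hence continuous almost everywhere with respect to $\delta_y\otimes p$. Since $\delta_{y_k}\otimes p_k\to\delta_y\otimes p$, we get $\pi(y,p)=\lim\pi(y_k,p_k)\le0$. If $y\notin K$, all voters strictly prefer some interior point of $K$ to $y$, and hence also some untied $y'\in K$. By \eqref{eq:dominate}, $\pi(y,p)\le\pi(y',p)\le0$.
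\end{proof}

A \emph{direction} at $y$ is a vector $v\neq0$ such that $g_i(y)\cdot v\neq0$ whenever $g_i(y)\neq0$. Let $\sigma_i(y,v)=1$ if $g_i(y)\cdot v>0$ and $\sigma_i(y,v)=-1$ otherwise, and define
\[
\pi_v(y,x)=\varphi\Bigl(M(y,x)+\sum_{i\in T(y,x)}\sigma_i(y,v)\Bigr).
\]
For each $x$, we have $\pi(y+\epsilon v,x)=\pi_v(y,x)$ for all sufficiently small $\epsilon>0$.

\begin{lemma}\label{lem:local}
Let $p$ be almost maximal. Then $\pi_v(y,p)\le0$ for every policy $y$ and every direction $v$ at $y$. Moreover, $\pi^+(y,p)\le0$ for all but countably many $y$.
\end{lemma}
\begin{proof}
Choose $\epsilon_k\downarrow0$ such that all $y+\epsilon_kv$ are untied. The first claim follows by dominated convergence.

If $0$ is not in the convex hull of $\{g_i(y)\colon i\in J(y)\}$, there is a direction $v$ with $\sigma_i(y,v)=1$ for all $i\in J(y)$. Since $T(y,x)\subseteq J(y)$ for $p$-almost all $x$, this gives $\pi^+(y,p)=\pi_v(y,p)\le0$. Otherwise, $y$ is the unique maximizer of a convex combination of the $u_i$ with $i\in J(y)$. It is then determined by $J(y)$ and the values $(u_i(y))_{i\in J(y)}$, for which there are only countably many possibilities.
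\end{proof}

A \emph{probe} at $y$ is a pair $(v^+,v^-)$ of directions at $y$ such that
\[
\sigma_i(y,v^+)+\sigma_i(y,v^-)\ge0\qquad\text{for all $i$ with }g_i(y)\neq0.
\]
The probe \emph{wins} such a voter if both signs are $1$ and \emph{splits} the voter otherwise. Two split voters \emph{agree} if they have the same sign at $v^+$, and \emph{disagree} otherwise. For each direction $v$, the \emph{antipodal} probe $(v,-v)$ splits all voters with non-zero gradient. For $Q\subseteq N$, let $Q^\perp$ be the orthogonal complement of $\{g_i(y)\colon i\in Q\}$.

\begin{lemma}\label{lem:probe}
Let $Q\subseteq N$ be such that the gradients $g_i(y)$, $i\in Q$, are non-zero and either linearly independent or positive multiples of each other. Assume that their span is not $\R^d$ and contains no non-zero gradient of a voter outside $Q$. Then, for each $\ell$ in an open dense subset of $Q^\perp$, there is a probe at $y$ that wins exactly the voters in $Q$ and satisfies $\sigma_j(y,v^+)=\sgn(g_j(y)\cdot\ell)$ for all $j\notin Q$ with $g_j(y)\neq0$. The assumptions hold whenever $|Q|<c(y)$.
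\end{lemma}
\begin{proof}
The vectors $\ell\in Q^\perp\setminus\{0\}$ that are orthogonal to no non-zero gradient of a voter outside $Q$ form an open dense subset of $Q^\perp$. Choose $w$ with $g_i(y)\cdot w>0$ for all $i\in Q$, and let $v^\pm=\pm\ell+\epsilon w$ for small $\epsilon>0$. The last claim follows from the definition of $c(y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}

We use the multijet transversality theorem \citep[Chapter~II, Theorem~4.13]{GoGu73}. Let $\mathcal J_m$ be the manifold whose elements consist of $m$ distinct points of $\R^d$ together with $n$ values and $n$ gradients at each point. For every submanifold $W$ of $\mathcal J_m$, the smooth maps $u$ whose $m$-fold $1$-jet is transverse to $W$ form a residual set. If $W$ has codimension greater than $dm$, transversality means that no $m$ distinct points have values and gradients in $W$. It therefore suffices to cover the violations of (R1)--(R3) by countably many submanifolds of this kind.

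\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The following conditions on the gradients at a single point define submanifolds.
\begin{enumerate}[label=(\alph*)]
\item A given gradient is zero. The codimension is $d$.
\item A given set of $k+1\le d$ gradients has rank exactly $k$. The codimension is $d-k$.
\item All gradients are non-zero, and they are parallel within each block of a given partition of $N$ into $n-k$ blocks. The codimension is $k(d-1)$.
\end{enumerate}
A violation of (R1) means that two gradients vanish, or that one vanishes and two others have rank $1$. The codimension is at least $2d-1>d$. A violation of (R2) is an instance of (c) with $k=3$, and $3(d-1)>d$.

Now let $Y$ violate (R3), and let $m=|Y|$. The partitions of $Y$ into level sets of the $u_i$ impose $\tau(Y)$ independent linear equations on the values. At each $y\in Y$ with $c(y)<d$, the gradients satisfy a condition of codimension at least $d-c(y)$: this is (a) or (c) with $k=2$ if $c(y)=0$, and (b) with $k=c(y)$ otherwise. All these conditions concern different coordinates of $\mathcal J_m$. Together they define a submanifold of codimension at least
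\[
\tau(Y)+\sum_{y\in Y}\bigl(d-c(y)\bigr)>dm.
\]
For each $m$, only finitely many submanifolds arise in this way.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, the profile is regular. The core of the proof is Lemma~\ref{lem:balanced}, which does not involve the objective.

\subsection{Balanced probes}

Let $x\neq y$. By \eqref{eq:concave}, voters in $T(x,y)$ have non-zero gradients at both points. A probe at $x$ and a probe at $y$ are \emph{balanced} if the two directions of the first can be matched with the two directions of the second such that both matched pairs $(v,w)$ satisfy
\begin{equation}\label{eq:balanced}
\sum_{i\in T(x,y)}\bigl(\sigma_i(x,v)+\sigma_i(y,w)\bigr)\ge0.
\end{equation}

\begin{lemma}\label{lem:unbalanced}
Let $D$ be the set of voters in $T(x,y)$ who are split by both probes, and assume $|D|\le2$. If the probes are not balanced, then $|D|=2$, the two voters in $D$ disagree at one of the two points, and at the other point all voters in $T(x,y)$ are split and agree.
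\end{lemma}
\begin{proof}
A voter in $T(x,y)\setminus D$ is won by one of the probes and contributes a non-negative term to \eqref{eq:balanced} under either matching. If $|D|\le1$, or if the two voters in $D$ agree at both points or disagree at both points, some matching makes all terms with $i\in D$ vanish.

So assume that they agree at $x$ and disagree at $y$. Then $D$ contributes $2$ for one direction at $x$ and $-2$ for the other one, say $v$, regardless of the matching. Suppose that $\sigma_j(x,v)=1$ for some $j\in T(x,y)$. Then $j\notin D$, and the probe at $y$ contains a direction $w$ with $\sigma_j(y,w)=1$. Matching $v$ with $w$ makes $j$ contribute $2$, so the probes are balanced. Hence, $\sigma_j(x,v)=-1$ for all $j\in T(x,y)$, which means that all these voters are split and agree at $x$.
\end{proof}

Let $Y$ be a finite set of policies. An \emph{$i$-class} is a non-empty intersection of $Y$ with a level set of $u_i$.

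\begin{lemma}\label{lem:charging}
There are sets $P(y)\subseteq N$, $y\in Y$, with $|P(y)|\le c(y)$ such that, for each voter $i$, every $i$-class contains exactly one point $r$ with $i\notin P(r)$.
\end{lemma}
\begin{proof}
Consider a network with a source, a sink, a node $(i,C)$ for each voter $i$ and $i$-class $C$, and a node for each $y\in Y$. It has an arc of capacity $|C|-1$ from the source to $(i,C)$, an arc of capacity $1$ from $(i,C)$ to each $y\in C$, and an arc of capacity $c(y)$ from $y$ to the sink. The arcs leaving the source have total capacity $\tau(Y)$. If $Z$ is the set of points of $Y$ on the source side of a cut, the capacity of the cut is at least
\[
\sum_{y\in Z}c(y)+\sum_{(i,C)}\min\{|C|-1,|C\setminus Z|\}=\sum_{y\in Z}c(y)+\tau(Y)-\tau(Z)\ge\tau(Y),
\]
where we apply (R3) to $Z$. Thus, there is an integral flow of value $\tau(Y)$. Let $P(y)$ consist of the voters $i$ for which some node $(i,C)$ sends flow to $y$.
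\end{proof}

\begin{lemma}\label{lem:balanced}
Assume that there is no majority point. Then one can choose a probe $(v_y^+,v_y^-)$ at each $y\in Y$ such that any two of these probes are balanced and
\begin{equation}\label{eq:surplus}
\sum_{i\in N}\sigma_i(y,v_y^+)+\sum_{i\in N}\sigma_i(y,v_y^-)\ge2\qquad\text{for all }y\in Y.
\end{equation}
\end{lemma}
\begin{proof}
Condition \eqref{eq:surplus} holds if the probe wins at least one voter, or at least two voters if $y$ is an ideal point.

Take the sets $P(y)$ from Lemma~\ref{lem:charging}. For $i\in P(y)$, let $r(y,i)\neq y$ be the point $r$ in the $i$-class of $y$ with $i\notin P(r)$; we call it a \emph{root} of $y$. Say that $y$ is \emph{saturated} if $|P(y)|=c(y)\ge1$. Our probes will have the following property.
\begin{itemize}
\item[($*$)] If $y$ is not saturated, its probe wins all voters in $P(y)$. If $y$ is saturated, there is a designated voter $s(y)\in P(y)$, and the probe wins all voters in $P(y)\setminus\{s(y)\}$.
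\end{itemize}
We say that a saturated $y$ \emph{points to} $r(y,s(y))$.

Consider $x\neq y$ and the set $D$ from Lemma~\ref{lem:unbalanced}. Every voter in $T(x,y)$ belongs to $P(x)\cup P(y)$. By ($*$), every voter in $D$ is therefore the designated voter of $x$ or of $y$, and $|D|\le2$. If the probes at $x$ and $y$ are not balanced, then $|D|=2$. In this case, both points are saturated and $D=\{s(x),s(y)\}$. Since $s(x)\neq s(y)$ is split at $y$, we have $s(x)\notin P(y)$, and similarly $s(y)\notin P(x)$. Thus,
\begin{equation}\label{eq:mutual}
\text{probes at $x$ and $y$ can only be unbalanced if $x$ and $y$ point to each other.}
\end{equation}
We choose the probes in the following order.

\begin{step}[Points that are not saturated]
If $c(y)\ge2$, choose a non-empty $Q\supseteq P(y)$ with $|Q|<c(y)$ and apply Lemma~\ref{lem:probe}. If $c(y)\le1$, then $P(y)=\emptyset$. If, in addition, $y$ is not an ideal point, (R2) implies that at most four voters have a gradient parallel to that of another voter. Since $n\ge5$, Lemma~\ref{lem:probe} applies to some singleton $Q$.

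Now let $y$ be the ideal point of voter $i$, and let $\mu(v)=\sum_{j\neq i}\sigma_j(y,v)$. As $y$ is not a majority point, more than $n/2$ voters weakly prefer some $x\neq y$ to $y$. By \eqref{eq:concave}, there is a direction $v$ near $x-y$ with $\sum_{j\in N}\sigma_j(y,v)\ge1$. Hence, $\mu(v)\ge2$ and $\mu(-v)\le-2$. By (R1), the hyperplanes $g_j(y)^\perp$, $j\neq i$, are distinct, so there is a path from $-v$ to $v$ in $\R^d\setminus\{0\}$ that crosses them one at a time. Each crossing changes $\mu$ by $2$ or $-2$, and the total increase is at least $4$. Thus, some two consecutive crossings both increase $\mu$. Let $v_0$ be a direction just before and $v_2$ a direction just after these two crossings. Then $(v_2,-v_0)$ is a probe that wins two voters.
\end{step}

\begin{step}[Saturated points with at least two distinct roots]
Associate with each such $y$ the unordered pairs $\{y,r\}$, where $r$ is a root of $y$. Each of these points has at least two pairs, and each pair is associated with at most two points. By Hall's theorem, the points can be assigned distinct pairs. If $y$ is assigned $\{y,r\}$, choose $s(y)$ with $r(y,s(y))=r$. Then no two points of this step point to each other. Lemma~\ref{lem:probe} gives a probe that wins the non-empty set $P(y)\setminus\{s(y)\}$.
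\end{step}

\begin{step}[Saturated points with a single root and $c(y)\ge2$]
Let $x$ be the root of $y$, so that $P(y)\subseteq T(x,y)$. For every choice of $s(y)$, Lemma~\ref{lem:probe} gives probes that win the non-empty set $P(y)\setminus\{s(y)\}$. We take any such probe, unless $P(x)\cap T(x,y)$ consists of a single voter $j$ and $j\notin P(y)$. In that case, we choose $s(y)$ and the probe such that $s(y)$ and $j$ agree at $y$.

To see that this is possible, let $s\in P(y)$ and $Q=P(y)\setminus\{s\}$. As $|Q|<c(y)$, both $g_s(y)$ and $g_j(y)$ define non-zero linear functionals on $Q^\perp$. Unless one is a negative multiple of the other, both are positive on a non-empty open subset of $Q^\perp$, and Lemma~\ref{lem:probe} gives the desired probe. If this failed for every $s\in P(y)$, then $g_j(y)$ would be a linear combination of the independent vectors $g_s(y)$, $s\in P(y)$, with all coefficients negative. But by \eqref{eq:concave}, all of these vectors, including $g_j(y)$, have a positive inner product with $x-y$, a contradiction.

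The probe at $y$ is balanced with every probe at $x$ that satisfies ($*$). Indeed, assume otherwise. Since the probe at $y$ wins a voter in $T(x,y)$, Lemma~\ref{lem:unbalanced} shows that $s(x)$ and $s(y)$ disagree at $y$ and that the probe at $x$ splits all voters in $T(x,y)$. Then $P(x)\cap T(x,y)=\{s(x)\}$ and $s(x)\notin P(y)$. So $j=s(x)$, and we made $s(x)$ and $s(y)$ agree at $y$, a contradiction.
\end{step}

\begin{step}[Saturated points with $c(y)=1$]
We treat these points one after another. Let $s(y)$ be the only voter in $P(y)$, and let $x$ be the root of $y$. Every probe at $y$ satisfies ($*$). We take an arbitrary antipodal probe, unless $x$ has already received a probe, $x$ points to $y$, and $s(x)$ and $s(y)$ are distinct and both split at $x$. In that case, there are two possibilities.

If $g_{s(x)}(y)$ and $g_{s(y)}(y)$ are linearly independent, we choose an antipodal probe in which the two voters agree if and only if they agree at $x$. If they are parallel, they are positive multiples of each other by \eqref{eq:concave}. No third gradient is parallel to them because $c(y)\neq0$, so Lemma~\ref{lem:probe} gives a probe that wins both voters. Either way, the probes at $x$ and $y$ are balanced by Lemma~\ref{lem:unbalanced}.
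\end{step}

All pairs of probes are now balanced. By \eqref{eq:mutual}, we only need to consider points $x$ and $y$ that point to each other. They do not both belong to Step~2. If one of them belongs to Step~3, that step applies. Otherwise, the one that was treated later belongs to Step~4, and that step applies.

Finally, \eqref{eq:surplus} holds for all probes except the antipodal ones from Step~4. Let $(v,-v)$ be such a probe at $y$. Since $c(y)=1$, the hyperplanes $g_i(y)^\perp$ are distinct except that two of them coincide. The cell of this arrangement that contains $v$ has at least two facets, so one of its facets lies in the hyperplane of exactly one voter $j$. The same is true for the cell of $-v$. Take the one of the two directions with $\sigma_j=-1$ and replace it with a direction from the cell on the other side of this facet. This changes $\sigma_j$ to $1$ and leaves all other signs unchanged. The new probe wins $j$, and all inequalities \eqref{eq:balanced} are preserved.
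\end{proof}

\subsection{Ties have probability zero}

\begin{lemma}\label{lem:noties}
Let $\varphi$ be strictly increasing, and assume that there is no majority point. If $p$ is almost maximal, then every policy is untied. In particular, $\pi^+(y,p)\le0$ for all $y\in\R^d$.
\end{lemma}
\begin{proof}
Let $\gamma=\min_k(\varphi(k+2)-\varphi(k))>0$. Let $Z$ be the countable set of atoms of $p$, let $p_y=p(\{y\})$, and let $q$ be the restriction of $p$ to $\R^d\setminus Z$. Fix a finite $Y\subseteq Z$, choose probes as in Lemma~\ref{lem:balanced}, and define
\[
\bar\pi(y,x)=\tfrac12\bigl(\pi_{v_y^+}(y,x)+\pi_{v_y^-}(y,x)\bigr)\qquad\text{for }y\in Y\text{ and }x\in\R^d.
\]
Since $\varphi$ is odd and increasing, we have
\begin{align*}
\bar\pi(y,x)+\bar\pi(x,y)&\ge0&&\text{for distinct }x,y\in Y,\text{ by \eqref{eq:balanced},}\\
\bar\pi(y,y)&\ge\gamma/2&&\text{for }y\in Y,\text{ by \eqref{eq:surplus},}\\
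\bar\pi(y,x)+\pi^+(x,y)&\ge0&&\text{for }y\in Y,\ x\in\R^d,\text{ because }\bar\pi\ge\pi^-,\\
\pi^+(y,x)+\pi^+(x,y)&\ge\gamma\,|T(x,y)|&&\text{for }x,y\in\R^d.
\end{align*}
By Lemma~\ref{lem:local}, $\bar\pi(y,p)\le0$ for all $y\in Y$, and $\pi^+(x,p)\le0$ for $q$-almost all $x$, because $q$ has no atoms. We decompose $p$ into its parts on $Y$, on $Z\setminus Y$, and on $\R^d\setminus Z$. Using the four inequalities above and $|\varphi|\le\varphi(n)$, we obtain
\begin{align*}
0&\ge\sum_{y\in Y}p_y\,\bar\pi(y,p)+\int\pi^+(x,p)\,q(dx)\\
&\ge\frac\gamma2\sum_{y\in Y}p_y^2+\frac\gamma2\iint|T(x,y)|\,q(dx)\,q(dy)-\varphi(n)\,p(Z\setminus Y).
\end{align*}
As $Y$ increases to $Z$, the last term vanishes. Hence, $Z=\emptyset$ and $p=q$, and the double integral is $0$. This integral is at least $m_i(y)^2$ for every voter $i$ and policy $y$. So every policy is untied, and the last claim follows from almost maximality.
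\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is a majority point, the degenerate lottery on it has the required properties. So assume that there is none. Almost maximal lotteries exist by Lemma~\ref{lem:limit}. By Lemma~\ref{lem:noties}, they are maximal for every payoff function and assign probability $0$ to all level sets. Conversely, a lottery that is maximal for some payoff function is almost maximal. This proves existence and~(i).

Next, we show that a maximal lottery $p$ is supported on the Pareto set. The complement of this set is the union of the open sets $B_x=\{z\colon u_i(z)<u_i(x)\text{ for all }i\}$ over $x\in\mathbb Q^d$. Suppose that $p(B_x)>0$, and let $p'$ be $p$ conditioned on $B_x$. Since $\pi(\cdot,p)\le0$ integrates to $0$ with respect to $p$, it vanishes $p$-almost everywhere. By \eqref{eq:dominate}, $\pi(x,w)\ge\pi(z,w)$ for all $z\in B_x$ and all $w$. Moreover, $\pi(x,w)=\varphi(n)$ for $w\in B_x$, whereas $\pi$ integrates to $0$ over $B_x\times B_x$. Thus,
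\[
\pi(x,p)\ge\int\pi(z,p)\,p'(dz)+\varphi(n)\,p(B_x)=\varphi(n)\,p(B_x)>0,
\]
which contradicts maximality.

The first claim in (ii) follows from Lemmas~\ref{lem:limit} and~\ref{lem:noties}. For the second claim, note that $\sup_y\pi^+(y,p_k)\ge0$ by skew-symmetry. Suppose that $\pi^+(y_k,p_k)\ge\epsilon>0$ along a subsequence. By \eqref{eq:dominate}, we may assume that $y_k\in K$, and hence that $y_k\to y$ and $p_k\to p$. The function $\pi^+$ is bounded and upper semi-continuous, so $\pi^+(y,p)\ge\epsilon$. This contradicts Lemmas~\ref{lem:limit} and~\ref{lem:noties}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:value} and~\ref{thm:consistent}}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
We may assume that there is no majority point. The objective $\hat\varphi(k)=\varphi(k)+\epsilon k/(2n)$ is strictly increasing and differs from $\varphi$ by at most $\epsilon/2$. Applying Theorem~\ref{thm:main}(ii) to $\hat\varphi$ gives a finitely supported lottery $p$ with $\hat\pi^+(y,p)\le\epsilon/2$ for all $y$. Hence, $\pi^+(y,p)\le\epsilon$ for all $y$. Replace each point in the support of $p$ that is not Pareto optimal with a Pareto optimal policy that all voters prefer. This does not increase $\pi^+(y,p)$. Either candidate can use the resulting lottery to guarantee a payoff of at least $-\epsilon$, so the value is $0$.
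\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistent}]
By Theorem~2 of \citet{BB26}, $p_k$ is maximal on $A_k$ for $\pi=M$. By Lemma~\ref{lem:limit}, accumulation points exist and are almost maximal. Let $p$ be one of them. For every probe $(v^+,v^-)$ at a policy $y$, Lemma~\ref{lem:local} and the linearity of $\varphi$ give
\[
0\ge\tfrac12\bigl(\pi_{v^+}(y,p)+\pi_{v^-}(y,p)\bigr)
=M(y,p)+\tfrac12\sum_{i\in N}m_i(y)\bigl(\sigma_i(y,v^+)+\sigma_i(y,v^-)\bigr).
\]
If $y$ is not an ideal point, an antipodal probe shows that $M(y,p)\le0$. If $y$ is the ideal point of voter $i$, then (R1) and Lemma~\ref{lem:probe} give a probe that wins exactly one voter $j\neq i$. Hence, $M(y,p)\le m_i(y)-m_j(y)$. This is at most $0$ because $m_i(y)=p(\{y\})\le m_j(y)$.
\end{proof}

\end{document}
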